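\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\fX}{{\mathfrak{X}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\oG}{{\overline{G}}}
\newcommand{\oH}{{\overline{H}}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\diam}{{\rm diam}}

\begin{document}

\title{Invariant partitions and orbit equivalence for stable Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal equicontinuous action on a Cantor space is stable if, in the closure of the acting group, the pointwise stabilizers of shrinking neighborhoods of a point eventually coincide. Otherwise it is wild. Hurder and Lukina proved that such an action of a finitely generated group is stable whenever it is continuously orbit equivalent to a stable action. We give a short proof of this theorem, which uses one invariant clopen partition and the Arzel\`a--Ascoli theorem, and needs no cocycles.

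The same partition shows that, for finitely generated groups, continuous orbit equivalence implies return equivalence even when the actions are wild. We also give a short proof that an action with a non-Hausdorff element is dynamically wild.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In this paper, we give an elementary proof of the theorem of Hurder and Lukina \cite{HL2021} that, for actions of finitely generated groups, stability is preserved by continuous orbit equivalence.

Throughout, $\fX$ is a Cantor space with a compatible metric $d$, and $(\fX,G,\Phi)$ denotes an action $\Phi \colon G \to \Homeo(\fX)$ of a countable group. The action is \emph{minimal} if all orbits are dense, and \emph{equicontinuous} if the family of maps $\Phi(G)$ is uniformly equicontinuous. As in \cite{HL2021}, the term \emph{Cantor action} includes both properties, and the term \emph{general Cantor action} includes neither.

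Consider the elements in the uniform closure of $\Phi(G)$ which are the identity on a neighborhood of a given point. They form a group, which grows as the neighborhood shrinks. The action is \emph{stable} if the growth stops, and \emph{wild} if it does not; see Definition~\ref{def-stable}. This dichotomy comes from the work of Dyer, Hurder and Lukina on weak solenoids \cite{DHL2017,HL2019}. Our main purpose is to prove the following result.

\begin{thm}[{\cite[Theorem~1.4]{HL2021}}]\label{thm-main}
Suppose that a Cantor action $(\fX,G,\Phi)$ of a finitely generated group $G$ is continuously orbit equivalent to a stable Cantor action $(\fX',G',\Psi)$. Then $(\fX,G,\Phi)$ is stable.
\end{thm}

The group $G'$ need not be finitely generated. When it is, the theorem applies in both directions.

\begin{cor}
Two continuously orbit equivalent Cantor actions of finitely generated groups are either both stable or both wild.
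\end{cor}

The earlier proof builds on the rigidity theory of Cortez and Medynets \cite{CM2016} for free actions, and of Li \cite{Li2018} for topologically free actions, where an orbit equivalence determines a cocycle. In \cite[Sections~6.3 and 6.4]{HL2021}, stability is first used to find a clopen set on which $\Psi$ induces a topologically free action, so that a cocycle exists there. On a smaller set this cocycle becomes a homomorphism. Two group chains are then interlaced, the homomorphism is extended to their inverse limits, and its effect on the stabilizer chains is computed. The later variant for locally quasi-analytic actions in \cite[Section~4]{HL2022} uses the same cocycle and homomorphism.

These constructions can all be omitted. Place both actions on $\fX$, with image groups $G$ and $H$. On a sufficiently small clopen set $U$, every $g \in G$ coincides with \emph{some} $h \in H$. It does not matter whether $h$ is unique, or whether it depends multiplicatively on $g$. The statement is an inclusion between two sets of maps $U \to \fX$, so it passes to the closures by compactness, and stability follows at once. The inclusion is proved by an induction on word length which is due, in cocycle form, to Cortez and Medynets \cite[Theorem~3.3]{CM2016}, and which is also used in \cite{HL2021,HL2022}. Our contribution is the observation that this induction and compactness suffice.

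Sections~\ref{sec-closure} and \ref{sec-limit} contain the definitions, and Theorem~\ref{thm-main} is proved in Section~\ref{subsec-proof}. The proof depends only on Lemmas~\ref{lem-partition}, \ref{lem-stable} and \ref{lem-words}, each of which takes a few lines. Section~\ref{subsec-properties} recovers Theorems~1.1 and 1.3 of \cite{HL2021}, on the limit groups $\Upsilon_c(\Phi) \subset \Upsilon_s(\Phi)$, and is not needed for Theorem~\ref{thm-main}.

In Section~\ref{subsec-return} we run the induction in both directions, and obtain a rigidity theorem.

\begin{thm}\label{thm-return}
Let $G$ and $G'$ be finitely generated, and suppose that a general Cantor action $(\fX,G,\Phi)$ is continuously orbit equivalent to a Cantor action $(\fX',G',\Psi)$. Then $\Phi$ is minimal and equicontinuous, and the two actions are return equivalent.
\end{thm}

The equicontinuity of $\Phi$ is \cite[Proposition~3.1]{HL2022}. Return equivalence was known when both actions are free \cite{CM2016} or locally quasi-analytic \cite{HL2020}, and when one of them is stable \cite[Corollary~1.6]{HL2021} or locally quasi-analytic \cite[Theorem~4.1]{HL2022}. To our knowledge, it has not been stated before without a hypothesis of this kind.

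Section~\ref{sec-hausdorff} gives a short proof of the remaining principal result of \cite{HL2021}.

\begin{thm}[{\cite[Theorem~1.7]{HL2021}}]\label{thm-nH}
If the closure of a Cantor action $(\fX,G,\Phi)$ contains a non-Hausdorff element, then the action is wild, the inclusion $\Upsilon_c(\Phi) \subset \Upsilon_s(\Phi)$ is proper, and all but finitely many groups in the stabilizer chain are Cantor groups.
\end{thm}

Finally, Section~\ref{sec-examples} shows by examples that Theorem~\ref{thm-main} fails if $G$ is not finitely generated, and that it has no analog for the centralizer chain.

\section{The closure group and invariant partitions}\label{sec-closure}

The properties of actions considered here depend only on the image $\Phi(G)$, which is finitely generated if $G$ is. From now on we therefore regard $G$ as a subgroup of $\Homeo(\fX)$.

\subsection{The closure group}
Let $G$ act equicontinuously, and let $\oG$ be its closure in the space $C(\fX,\fX)$ of continuous maps, with the uniform topology. By the Arzel\`a--Ascoli theorem, $\oG$ is compact. It is a topological group of homeomorphisms: if $g_i \to g$, then every accumulation point of the sequence $g_i^{-1}$ is inverse to $g$. If the action is minimal, then the orbits of $\oG$ are closed and dense, so $\oG$ is transitive on $\fX$. These facts are classical; see \cite[Chapter~3]{Auslander1988}.

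\subsection{Invariant partitions}
By a \emph{partition} we mean a finite partition of $\fX$ into non-empty clopen sets, called its \emph{pieces}. It is \emph{$G$-invariant} if $G$ permutes the pieces. The next lemma is the standard coding argument, as in \cite{CH2013} and \cite[Proposition~3.1]{HL2020}.

\begin{lemma}\label{lem-partition}
If $G$ acts equicontinuously, then every open cover of $\fX$ is refined by a $G$-invariant partition.
\end{lemma}
\begin{proof}
Choose any partition $\cQ$ refining the cover. Write $y \sim z$ if, for every $g \in G$, the points $gy$ and $gz$ lie in the same piece of $\cQ$. This is a $G$-invariant equivalence relation whose classes refine $\cQ$. Distinct pieces of $\cQ$ are a positive distance apart, so equicontinuity makes the classes open. Hence they are clopen, and finite in number.
\end{proof}

A non-empty clopen set $U$ is \emph{adapted} if each translate $gU$, for $g \in G$, is equal to $U$ or disjoint from it. The pieces of an invariant partition are adapted. So by Lemma~\ref{lem-partition}, every $x \in \fX$ has an \emph{adapted neighborhood basis}, that is, a strictly decreasing chain of adapted sets $\fX = U_0 \supset U_1 \supset \cdots$ with intersection $\{x\}$. By compactness, every neighborhood of $x$ contains some $U_\ell$.

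\section{Limit groups and stable actions}\label{sec-limit}

In this section, $G$ defines a Cantor action, and $\{U_\ell\}$ is an adapted neighborhood basis at a point $x$.

\subsection{The stabilizer chain}
The \emph{stabilizer chain} is the increasing sequence of closed subgroups
\begin{equation}\label{eq-K}
K_\ell = \{ g \in \oG \mid g \text{ is the identity on } U_\ell \} \ .
\end{equation}

\begin{defn}[\cite{HL2021}]\label{def-stable}
The action is \emph{stable} if the chain $\{K_\ell\}$ is eventually constant, and \emph{wild} otherwise.
\end{defn}

\begin{remark}
{\rm
In \cite{HL2021}, the formula \eqref{eq-K} is written in odometer coordinates, for a group $\varprojlim G/C_\ell$ acting on a space $\varprojlim G/G_\ell$. This is only a change of notation. The set $G/G_\ell$ is the partition of $\fX$ into translates of $U_\ell$, and $G/C_\ell$ is the permutation group induced on it. The mesh of these partitions tends to zero by equicontinuity, so the two inverse limits are $\oG$ and $\fX$. The definition is stated directly in $\oG$ in \cite{ABLN2022}.
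}
\end{remark}

We say that a map is the identity \emph{near} $x$ if it is the identity on some neighborhood of $x$.

\begin{lemma}\label{lem-stable}
The action is stable if and only if the following holds:
\begin{itemize}
\item[(S)] there is a neighborhood $W$ of $x$ such that every element of $\oG$ which is the identity near $x$ is the identity on $W$.
\end{itemize}
This condition does not depend on $x$.
\end{lemma}
\begin{proof}
The elements of $\oG$ which are the identity near $x$ form the union $\bigcup_\ell K_\ell$. Since $W$ can be shrunk to some $U_m$, condition (S) says that this union equals some $K_m$. If (S) holds for $x$ and $W$, then by conjugation it holds for $kx$ and $kW$, for each $k$ in the transitive group $\oG$.
\end{proof}

\subsection{Conjugacy invariance and analytic regularity}\label{subsec-properties}
The translates of an adapted set $U$ form a partition, by minimality. An element of $\oG$ permutes them in the same way as any sufficiently close element of $G$. Hence
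\[ \oG_U = \{ g \in \oG \mid gU = U \} \]
is a closed subgroup of finite index which is transitive on $U$, and $\oG_V \subset \oG_U$ for adapted sets $V \subset U$. The \emph{centralizer chain} consists of the groups
\begin{equation}\label{eq-Z}
Z_\ell = \{ g \in \oG \mid gx = x \text{ and } gk = kg \text{ for all } k \in \oG_{U_\ell} \} \ .
\end{equation}
Two increasing chains of subgroups are \emph{interlaced} if every term of each is contained in a term of the other.

\begin{prop}[{\cite[Theorem~1.1]{HL2021}}]
The chain $\{Z_\ell\}$ is increasing, and $Z_\ell \subset K_\ell$. Up to interlacing and simultaneous conjugation in $\oG$, the two chains do not depend on $x$ or $\{U_\ell\}$. The direct limit groups $\Upsilon_c(\Phi) = \varinjlim Z_\ell \subset \Upsilon_s(\Phi) = \varinjlim K_\ell$ are thus well-defined, and they are conjugacy invariants of the action.
\end{prop}
\begin{proof}
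For $g \in Z_\ell$ and $k \in \oG_{U_\ell}$ we have $gkx = kgx = kx$, so $g \in K_\ell$. The groups in \eqref{eq-K} and \eqref{eq-Z} can only grow when $U_\ell$ is replaced by a smaller adapted neighborhood of $x$. So the chains increase, and two bases at $x$ give interlaced chains. Conjugation by $k \in \oG$ takes the chains for $x$ and $\{U_\ell\}$ to those for $kx$ and $\{kU_\ell\}$, which accounts for all basepoints. The same is true when $k$ is a conjugacy between two actions.
\end{proof}

The next condition says that the action of $\oG$ is \emph{locally quasi-analytic}, a notion which goes back to \cite{ALC2009}.

\begin{prop}[{\cite[Theorem~1.3]{HL2021}}]\label{prop-lqa}
The action is stable if and only if there is $\e > 0$ such that, for all adapted sets $V \subset U$ with $\diam(U) < \e$, every element of $\oG$ which is the identity on $V$ is the identity on $U$.
\end{prop}
\begin{proof}
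Given such an $\e$, the chain $\{K_\ell\}$ is constant once $\diam(U_\ell) < \e$. Conversely, let $W$ be as in (S). By equicontinuity there is $\e > 0$ such that $kU \subset W$ whenever $k \in G$, $\diam(U) < \e$ and $x \in kU$. Let $V \subset U$ be adapted with $\diam(U) < \e$, and use minimality to choose $k \in G$ with $x \in kV$. If $g \in \oG$ is the identity on $V$, then $kgk^{-1}$ is the identity near $x$, hence on $W \supset kU$. So $g$ is the identity on $U$.
\end{proof}

\section{Orbit equivalence and restrictions}\label{sec-coe}

In this section, we prove Theorems~\ref{thm-main} and \ref{thm-return}.

\subsection{Restrictions to the pieces of a partition}
For $H \subset \Homeo(\fX)$, the \emph{topological full group} $[[H]]$ consists of the homeomorphisms which agree, on a neighborhood of each point, with some element of $H$.

\begin{defn}\label{def-coe}
A homeomorphism $f \colon \fX \to \fX'$ is a \emph{continuous orbit equivalence} between the actions of $G \subset \Homeo(\fX)$ and $G' \subset \Homeo(\fX')$ if the group $H = f^{-1} G' f$ satisfies $G \subset [[H]]$ and $H \subset [[G]]$.
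\end{defn}

Minimality, equicontinuity and condition (S) are unchanged under conjugation by $f$. So we replace $G'$ by $H$, and work on the single space $\fX$.

For a set $A$ of homeomorphisms of $\fX$ and a subset $U \subset \fX$, write
\[ A|U = \{ a|U \mid a \in A \} \subset C(U,\fX) \ . \]
These restrictions are not required to map $U$ to itself. The following lemma is the induction of Cortez and Medynets \cite[Theorem~3.3 and Section~4]{CM2016}, with the cocycle removed.

\begin{lemma}\label{lem-words}
Let $G, H \subset \Homeo(\fX)$ be groups, let $S = S^{-1}$ generate $G$, and let $\cP$ be an $H$-invariant partition. If $S|U \subset H|U$ for all $U \in \cP$, then $G|U \subset H|U$ for all $U \in \cP$.
\end{lemma}
\begin{proof}
We induct on word length, starting from the identity. Suppose that $g|U = h|U$ with $h \in H$, and let $s \in S$. As $hU \in \cP$, some $h' \in H$ agrees with $s$ on $hU$. Then $sg|U = h'h|U$.
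\end{proof}

\subsection{Invariance of stability}\label{subsec-proof}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $S = S^{-1}$ be a finite generating set for $G$. Since $S$ is a finite subset of $[[H]]$, the open sets $O$ with $S|O \subset H|O$ cover $\fX$. By Lemma~\ref{lem-partition}, an $H$-invariant partition refines this cover. Let $U$ be one of its pieces. Then $G|U \subset H|U$ by Lemma~\ref{lem-words}. Restriction to $U$ is continuous, so the set $\oH|U$ is compact, hence closed in $C(U,\fX)$, and therefore
\begin{equation}\label{eq-key}
\oG|U \ \subset \ \oH|U \ .
\end{equation}

Fix $x \in U$. As the action of $H$ is stable, Lemma~\ref{lem-stable} gives a neighborhood $W$ of $x$ for which $\oH$ satisfies (S). Let $g \in \oG$ be the identity near $x$. By \eqref{eq-key}, there is $h \in \oH$ with $g|U = h|U$. Then $h$ is the identity near $x$, hence on $W$, and so $g$ is the identity on $U \cap W$. Thus $\oG$ satisfies (S) with the neighborhood $U \cap W$, and the action of $G$ is stable.
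\end{proof}

Only one of the two inclusions in Definition~\ref{def-coe}, namely $G \subset [[H]]$, was used.

\subsection{Return equivalence}\label{subsec-return}
The \emph{holonomy group} of an adapted set $U$ is the group of those maps in $G|U$ whose image is $U$. Two Cantor actions are \emph{return equivalent} if there is a homeomorphism, from an adapted set of one to an adapted set of the other, which conjugates the first holonomy group onto the second.

\begin{proof}[Proof of Theorem~\ref{thm-return}]
Let $S$ and $T$ be finite symmetric generating sets for $G$ and $H$, and let $\e > 0$. The open sets $O$ with
\[ \diam(O) < \e \ , \qquad S|O \subset H|O \ , \qquad T|O \subset G|O \]
cover $\fX$. Let $\cP$ be an $H$-invariant partition refining this cover. Lemma~\ref{lem-words} gives $G|U \subset H|U$ for all $U \in \cP$. In particular $\cP$ is $G$-invariant, so the lemma also applies with $G$ and $H$ exchanged. Thus
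\begin{equation}\label{eq-equal}
G|U = H|U \quad \text{for all } U \in \cP \ .
\end{equation}
The action of $G$ is equicontinuous because it preserves partitions of arbitrarily small mesh, and minimal because it has the same orbits as $H$. Each $U \in \cP$ is adapted to both actions, and by \eqref{eq-equal} its two holonomy groups are equal.
\end{proof}

\section{Centralizers of non-Hausdorff elements}\label{sec-hausdorff}

An element $g \in \oG$ is \emph{non-Hausdorff} at a fixed point $y$ if $g$ is not the identity near $y$, but $y$ is a limit of points near which $g$ is the identity. As in \cite[Section~7]{HL2021}, we conjugate such an element into the stabilizer chain and count its conjugates. In place of the Baire category argument given there, we use that the centralizer of $g$ preserves the fixed set $\Fix(g)$.

\begin{proof}[Proof of Theorem~\ref{thm-nH}]
Let $g$ be non-Hausdorff at $y$. Every adapted neighborhood $U$ of $y$ contains an adapted set on which $g$ is the identity, while $g$ is not the identity on $U$. So the action is wild by Proposition~\ref{prop-lqa}.

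The set $\Fix(g)$ has non-empty interior, but is not open. After conjugating $g$ in $\oG$, we may assume that this interior contains the basepoint $x$. Then $g \in K_\ell$ for all large $\ell$. Fix such an $\ell$, and let $C$ be the centralizer of $g$ in $\oG_{U_\ell}$, a compact group. Suppose that $C$ has finite index in $\oG_{U_\ell}$, and hence in $\oG$. Then $C$ has finitely many orbits in $\fX$. They are closed, and therefore open. But $\Fix(g)$ is a union of $C$-orbits and is not open, a contradiction.

So $g$ has infinitely many conjugates under $\oG_{U_\ell}$. In particular $g \in K_\ell \setminus Z_\ell$ for all large $\ell$, and the inclusion $\Upsilon_c(\Phi) \subset \Upsilon_s(\Phi)$ is proper. These conjugates all lie in $K_\ell$, which is thus an infinite compact metrizable group, and so has no isolated points. It is totally disconnected, since the evaluation maps to $\fX$ separate its points. Hence $K_\ell$ is a Cantor group.
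\end{proof}

\section{Examples of orbit equivalent actions}\label{sec-examples}

In both examples $H \subset G \subset [[H]]$, so the identity map is a continuous orbit equivalence. In both, the group $\oH$ acts freely, so its stabilizer and centralizer chains are trivial.

\subsection{An infinitely generated group}
Let $\fX$ be the group of $2$-adic integers, let $U_\ell = 2^\ell \fX$, and let $H$ be generated by $y \mapsto y+1$. Then $\oH$ is the group of all translations. For $n \geq 0$, define $b_n \in [[H]]$ by
\[ b_n(y) = y + 2^{n+1} \ \text{ for } y \in U_n \setminus U_{n+1} \ , \qquad b_n(y) = y \ \text{ otherwise} . \]
Let $G$ be generated by $H$ and all the $b_n$. For every $\ell$, this group permutes the cosets of $U_\ell$. So it defines a Cantor action, with adapted neighborhood basis $\{U_\ell\}$ at $0$. Since $b_n \in K_{n+1} \setminus K_n$, the action is wild. Thus finite generation cannot be dropped from Theorem~\ref{thm-main}.

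\subsection{An unbounded centralizer chain}
An action is \emph{algebraically stable} if $\{Z_\ell\}$ is eventually constant. Invariance of this property under continuous orbit equivalence is mentioned in the opening discussion of \cite[Section~6]{HL2021}, though it is not part of the theorems stated there. The following example shows that it fails.

Let $p_1, p_2, \ldots$ be the primes, and let $Y$ be the group of upper unitriangular $3 \times 3$ matrices over the compact ring $\prod_i \mZ/p_i\mZ$. The integer matrices form a dense subgroup $\Gamma$. Let $M$ be the abelian normal subgroup of $Y$ where the $(1,2)$-entry vanishes, and let $Y_\ell$ be the kernel of reduction modulo $p_1 \cdots p_\ell$.

Let $\fX$ be the disjoint union of two copies of $Y$. Let $\sigma$ exchange the copies, and let a pair $(y,y') \in Y \times Y$ act on them by left translations. Define the finitely generated groups
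\[ H = \langle \sigma, (\gamma,\gamma) \mid \gamma \in \Gamma \rangle \ , \qquad G = \langle H, (1,m) \mid m \in M \cap \Gamma \rangle \ . \]
Both define Cantor actions. The group $\oH \cong Y \times \mZ/2\mZ$ acts freely, while $\oG$ is generated by $\sigma$ and the pairs $(y,ym)$ with $y \in Y$ and $m \in M$.

Let $x$ be the identity in the first copy, and for $\ell \geq 1$ let $U_\ell$ be the subset $Y_\ell$ of that copy. The isotropy group of $x$ in $\oG$ is $\{1\} \times M$, and $\oG_{U_\ell} = \{(y,ym) \mid y \in Y_\ell, \ m \in M\}$. So $Z_\ell$ consists of the pairs $(1,m)$ for which $m \in M$ commutes with $Y_\ell$. This means that the $(2,3)$-entry of $m$ vanishes modulo $p_i$ for all $i > \ell$. The centralizer chain of $G$ is therefore strictly increasing.

\end{document}
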